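\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\def\Z{\mathbb Z}
\def\ee{\varepsilon}
\def\wt{\widetilde}
\def\ol{\overline}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{The sharp threshold in the robust $3k-4$ theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A,B$ be sets of $n$ integers and let $\Gamma\subset A\times B$ omit at most $\ee n^2$ pairs. We show that $A$ and $B$ are close to short arithmetic progressions as soon as $|A+_\Gamma B|\le(3-\sqrt{10\ee}-o(1))n$, and that the constant $\sqrt{10}$ is best possible. With $\sqrt{27}$ in place of $\sqrt{10}$ we obtain an explicit statement for sets of arbitrary sizes. It comes from a $3k-4$ theorem for Pollard's inequality, in which both the lengths of the progressions and the number of exceptional elements are optimal.
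\end{abstract}

\maketitle

\section{Introduction}

Let $A$ and $B$ be sets of $k$ integers each. Their sumset $A+B$ has at least $2k-1$ elements. According to Freiman's $3k-4$ theorem, in the form for two summands due to Lev and Smeliansky~\cite{LS}, the inequality $|A+B|\le3k-4$ confines $A$ and $B$ to arithmetic progressions of equal difference with at most $|A+B|-k+1$ terms. A robust version of this theorem assumes a bound only on
\[ A+_\Gamma B=\{a+b\colon(a,b)\in\Gamma\}, \]
where $\Gamma$ contains most of $A\times B$.

Suppose that $|A|=|B|=n\ge\max\{3,2\ee^{-1/2}\}$ and $|\Gamma|\ge(1-\ee)n^2$. Building on work of Lev~\cite{Lev}, Shao and Xu~\cite[Theorem 1.1]{SX} proved that if
\[ |A+_\Gamma B|<\Big(\tfrac{3+\sqrt5}2-11\sqrt\ee\Big)n, \]
then all but $\sqrt\ee\,n$ elements of each set lie in such progressions, of length at most $|A+_\Gamma B|-(1-5\sqrt\ee)n$. They expected $3$ in place of $\frac{3+\sqrt5}2$, and obtained it for $B=-A$. Shao~\cite{Shao} later reached every constant below $3$, provided that $\ee$ is small enough for the arithmetic removal lemma to apply; see~\cite{JM} for qualitative results at larger doubling. Campos, Coulson, Serra and W\"otzel~\cite{CCSW} allowed unequal sizes, with a threshold whose main term is $|A|+|B|+\frac12\min(|A|,|B|)$. Our first theorem has the correct main term for all sizes, and explicit errors.

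\begin{theorem}\label{thm:explicit}
Let $0<\ee\le1$, let $A,B\subset\Z$ be finite with $n=\min(|A|,|B|)\ge2\ee^{-1/2}$, and let $\Gamma\subset A\times B$ omit at most $\ee n^2$ pairs. If
\[ |A+_\Gamma B|<|A|+|B|+(1-\sqrt{27\ee})n, \]
then there are arithmetic progressions $P,Q$ of equal difference with
\[ |P|\le|A+_\Gamma B|-|B|+4\sqrt\ee\,n,\qquad|Q|\le|A+_\Gamma B|-|A|+4\sqrt\ee\,n \]
and $|A\setminus P|,|B\setminus Q|\le\frac13\sqrt\ee\,n$.
\end{theorem}

For sets of equal size we go on to determine the threshold as a function of $\ee$.

\begin{theorem}\label{thm:sharp}
There is an absolute constant $C_0$ with the following property. Let $\gamma>0$, $0<\ee\le1$ and $n\ge\max\{n_0(\gamma),2\ee^{-1/2}\}$. Let $A,B\subset\Z$ have size $n$, and let $\Gamma\subset A\times B$ omit at most $\ee n^2$ pairs. If
\[ |A+_\Gamma B|\le(3-\sqrt{10\ee}-\gamma)n, \]
then there are arithmetic progressions $P,Q$ of equal difference, each with at most $|A+_\Gamma B|-(1-C_0\sqrt\ee)n$ terms, such that $|A\setminus P|,|B\setminus Q|\le C_0\sqrt\ee\,n$.
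\end{theorem}

The constant $\sqrt{10}$ cannot be lowered. Fix $\ee\le1/2$, let $n$ be large and even, and take $A=B=\{1,\dots,n/2\}+\{0,D\}$ with $D$ much larger than $n$. The sumset consists of three intervals. Forbid the first and last $2s$ sums in each outer interval, and the first and last $s$ sums in the middle one. This removes $10s^2+6s$ pairs and leaves $3n-3-10s$ sums. For $s=\lfloor\sqrt{\ee/10}\,n\rfloor-1$ we have omitted at most $\ee n^2$ pairs, and
\[ |A+_\Gamma B|\le(3-\sqrt{10\ee})n+17. \]
However, a progression containing more than $n/2+1$ elements of $A$ has difference $1$ and at least $D-n$ terms.

Section~\ref{sec:technical} derives both theorems from inverse results for Pollard's inequality, Propositions~\ref{prop:explicit} and~\ref{prop:sharp}. Section~\ref{sec:groups} supplies the tools in finite abelian groups, and the two propositions are proved in Sections~\ref{sec:explicit} and~\ref{sec:sharp}. Section~\ref{sec:other} records two consequences and compares them with~\cite{Mazur,SX}.

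\section{Technical forms of the theorems}\label{sec:technical}

\begin{definition}
Let $A,B$ be finite subsets of an abelian group, and let $r_{A+B}(x)$ count the pairs in $A\times B$ with sum $x$. For an integer $t\ge1$ put
\[ A+_tB=\{x\colon r_{A+B}(x)\ge t\},\qquad\nu_t(A,B)=\frac1t\sum_x\min(r_{A+B}(x),t). \]
Given a set $S$, let $m_S(A,B)$ count the pairs in $A\times B$ with sum outside $S$. The \emph{weight} of an element of $A$ or of $B$ is the number of these pairs in which it occurs.
\end{definition}

For every $S$ we have
\begin{equation}\label{eq:dual}
\nu_t(A,B)\le|S|+m_S(A,B)/t,
\end{equation}
with equality for $S=A+_tB$. In the integers, Pollard's inequality~\cite{Pollard} reads
\begin{equation}\label{eq:pollard}
\nu_t(A,B)\ge|A|+|B|-t\qquad(|A|,|B|\ge t).
\end{equation}

\begin{proposition}\label{prop:explicit}
Let $A,B\subset\Z$ be finite with $|A|,|B|\ge t\ge1$, and suppose that
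\[ \nu:=\nu_t(A,B)<|A|+|B|+\min(|A|,|B|)-6t. \]
Then there are arithmetic progressions $P,Q,R$ of equal difference such that
\[ |P|\le\nu-|B|+1,\qquad|Q|\le\nu-|A|+1,\qquad|A\setminus P|,|B\setminus Q|\le t-1, \]
and such that $R\subset(P+Q)\cap(A+_tB)$ and $|R|\ge|A|+|B|-4t+3$.
\end{proposition}

The bounds on $P$ are attained. Take $B=[1,n]$ and $A=[1,n-t]\cup[n-t+g+1,n+g]$, where $0\le g<n-5t$. Then $\nu=2n-t+g$, and a progression omitting fewer than $t$ elements of $A$ has at least $n-t+g+1$ terms. If instead $A$ consists of $[1,n-t+1]$ and $t-1$ remote points, with $n>t(4t+1)$, then the hypothesis holds and all the remote points must be omitted.

\begin{proposition}\label{prop:sharp}
There is an absolute constant $C_1$ with the following property. Let $\gamma>0$, let $A,B\subset\Z$ have size $n\ge n_1(\gamma)$, and let $1\le t\le n$. If
\[ \nu_t(A,B)\le3n-\tfrac52t-\gamma n, \]
then there are arithmetic progressions $P,Q$ of equal difference, each with at most $\nu_t(A,B)-n+C_1t$ terms, such that $|A\setminus P|,|B\setminus Q|\le C_1t$.
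\end{proposition}

The sets in the introduction have $\nu_t=3n-\frac52t$ for even $t\le n/2$, so $\frac52$ is optimal. We have not settled whether the exact conclusion of Proposition~\ref{prop:explicit} persists up to this threshold.

\begin{proof}[Deduction of Theorem~\ref{thm:explicit}]
Put $m=\ee n^2\ge4$ and $t=\lceil\sqrt{m/12}\rceil\le n$. Then $3\le m/t^2\le12$, which gives $m/t+6t\le\sqrt{27m}$. By~\eqref{eq:dual} we have $\nu_t(A,B)\le|A+_\Gamma B|+m/t$, so Proposition~\ref{prop:explicit} applies. It remains to note that $m/t+1\le4\sqrt m$ and $t-1\le\sqrt m/3$.
\end{proof}

\begin{proof}[Deduction of Theorem~\ref{thm:sharp}]
Put $t=\lceil\sqrt{2\ee/5}\,n\rceil=O(\sqrt\ee\,n)$. For $n\ge5/\gamma$, \eqref{eq:dual} gives
\[ \nu_t(A,B)\le|A+_\Gamma B|+\sqrt{5\ee/2}\,n\le3n-\tfrac52t-\tfrac12\gamma n. \]
Now apply Proposition~\ref{prop:sharp} with $\gamma/2$.
\end{proof}

\section{Popular sums in finite abelian groups}\label{sec:groups}

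Throughout this section $G$ is a finite abelian group. For Proposition~\ref{prop:explicit} the following consequence of a theorem of Grynkiewicz~\cite{Gry} is enough; see also~\cite[Theorem 1.7]{GW}.

\begin{theorem}[Grynkiewicz]\label{thm:gry}
Let $A,B\subset G$ satisfy $|A|,|B|\ge t$ and $\nu_t(A,B)<|A|+|B|-2t$. Then there are $A'\subset A$ and $B'\subset B$ with $|A\setminus A'|+|B\setminus B'|\le t-1$ and $A'+B'=A+_tB$, such that
\[ \nu_t(A,B)\ge|A|+|B|-(|H|-\rho). \]
Here $H$ is the stabilizer of $A'+B'$ and $\rho=|(A'+H)\setminus A'|+|(B'+H)\setminus B'|$.
\end{theorem}

Grynkiewicz and Wang~\cite{GW} lowered $2t$ to about $\frac43t$. The sharp threshold requires $(1+o(1))t$, and at that precision subgroups of order comparable to $t$ give a further obstruction. We isolate it using trios, as in~\cite{BDM}.

A \emph{trio} is a triple $(A,B,C)$ of subsets of $G$, and its \emph{deficiency} is $\delta=|A|+|B|+|C|-|G|$. Its \emph{vertices} are the elements of the disjoint union of the three sets. A \emph{triangle} is a solution of $a+b+c=0$ in $A\times B\times C$, and the \emph{degree} of a vertex is the number of triangles containing it. A \emph{cover} is a set of vertices meeting every triangle. We write $T$ for the number of triangles and $\tau$ for the least size of a cover.

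\begin{lemma}\label{lem:kneser}
\textup{(a)} Suppose that $A,B,C$ are nonempty, $T=0$ and $\delta>0$. Then they lie in sets $A^*,B^*,C^*$ which span no triangle and have a common stabilizer $H$, and the numbers $\rho_A=|A^*\setminus A|$, $\rho_B=|B^*\setminus B|$, $\rho_C=|C^*\setminus C|$ have sum $|H|-\delta$. Each $z\notin A^*$ satisfies $z+b+c=0$ for at least $\delta+\rho_A$ pairs $(b,c)\in B\times C$.

\textup{(b)} In any trio, each vertex of a minimum cover has degree at least $\delta-\tau$, and $T\ge\tau(\delta-\tau)$.
\end{lemma}

\begin{proof}
(a) Extend to a maximal trio without triangles. Each of its sets is the complement of the negated sum of the other two, so the three stabilizers agree. The deficiency of this trio is a positive multiple of $|H|$, and is at most $|H|$ by Kneser's theorem~\cite[Theorem 5.5]{TV}. If $z\notin A^*$, maximality gives cosets in $B^*$ and $C^*$ with sum $-z+H$. They contain at least $|H|-\rho_B-\rho_C$ of the required pairs.

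(b) We may assume $\delta>\tau$. It suffices to show that each vertex of a minimum cover $K$ lies in at least $\delta-\tau$ triangles with no other vertex in $K$. If $K$ contains one of the three sets, then it equals that set, and the pigeonhole principle gives the claim. Otherwise apply (a) after deleting $K$. By minimality, each vertex of $K$ forms a triangle with two remaining vertices, so it lies outside the corresponding starred set.
\end{proof}

We shall use (b) in the form
\begin{equation}\label{eq:cover}
t(\delta-t)-T\le(t-\tau)(\delta-\tau-t).
\end{equation}

\begin{proposition}\label{prop:trio}
Let $t\ge1$ be an integer, let $\theta\ge0$, and let $(A,B,C)$ be a trio with $T<t(\delta-t)-\theta$. Then at least one of the following holds.
\begin{enumerate}
\item[(i)] $\tau<t$, and hence $\delta-\tau>t$ by~\eqref{eq:cover}.
\item[(ii)] There is a subgroup $H$ with $2\sqrt\theta<|H|<3t$ such that $C$ differs from a union of $H$-cosets in at most $3t+\delta$ elements.
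\end{enumerate}
\end{proposition}

The decomposition~\eqref{eq:dyson} below is Pollard's. The deletion of vertices of large degree and the extremal choice of translate are taken from~\cite{Gry,GW}. An error term $|H|^2/4$ already appears in the work of Hamidoune and Serra~\cite{HS}.

\begin{proof}
Fix $G$ and $\theta$, and take a counterexample, for any $t$, with $|B|$ minimal and then $|A|+|C|$ minimal. By~\eqref{eq:cover} we have $\tau\ne t$. Hence $\tau>t$, and each of $A,B,C$ has more than $t$ elements. All degrees are less than $t$, since deleting a vertex of degree at least $t$ would give a smaller counterexample.

\subsection*{Step 1} We claim that a trio $(A_1,B_1,C)$ with $|B_1|<|B|$, with all degrees less than $t$ and with $0<T_1\le T$ triangles satisfies
\begin{equation}\label{eq:smaller}
T_1\ge t(\delta_1-t)-\theta,
\end{equation}
where $\delta_1$ is its deficiency. Suppose not. If $\delta_1>\delta$, delete elements of $A_1$ and $B_1$, sparing one triangle, until $\delta_1=\delta$. This is possible because $\delta\ge2$, and~\eqref{eq:smaller} still fails because $T_1\le T$. Alternative (ii) for this trio would imply (ii) for the original one, so (i) holds. Lemma~\ref{lem:kneser}(b) then gives a vertex of degree greater than $t$, a contradiction.

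\subsection*{Step 2} Some $g$ satisfies $0<|A\cap(B+g)|<|B|$. Otherwise $A+B-B=A$, and the vertex in $C$ of any triangle has degree $|B|>t$. Choose such a $g$ with $k=|A\cap(B+g)|$ maximal, and translate $B$ and $C$ so that $g=0$. With $U=A\cup B$ and $I=A\cap B$,
\begin{equation}\label{eq:dyson}
T=T(U,I,C)+T(A\setminus I,B\setminus I,C).
\end{equation}

\subsection*{Step 3} Suppose that $k<t$. By pigeonhole $T(U,I,C)\ge k(\delta-k)$. Hence $(A\setminus I,B\setminus I,C)$, of deficiency $\delta-2k$, satisfies the hypothesis with $t'=t-k$. It cannot satisfy (ii), so it has a minimum cover $K$ with $|K|<t'$. Put $D=\delta-2k-|K|$. By~\eqref{eq:cover}, $\theta<(t'-|K|)(D-t')$, so $D>t'$ and $D>2\sqrt\theta$.

Deleting $K$ leaves three nonempty sets, to which we apply Lemma~\ref{lem:kneser}(a). We have $|H|\ge D$ and $|C\triangle C^*|\le|H|-D+|K|<|H|$. As (ii) fails, $|H|\ge3t$.

If $I\subset A^*$, then $K$ together with the copy of $I$ in $B$ covers $(A,B,C)$, contrary to $\tau>t$. So there is an element of $I\setminus A^*$. Its degree as a vertex of $A$ is at least $D+\rho_A$, whence $\rho_A<t$. In the same way there is $z\in I\setminus B^*$, and $\rho_B<t$.

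Pick $b_0\in B^*$. Since $z-b_0\notin H$, there is a coset $Y\subset A^*$ such that $Y+z-b_0$ misses $A^*$. The latter coset contains fewer than $t$ elements of $A$, so some $g\in Y-b_0$ has $z+g\notin A$. Thus $B+g\not\subset A$, whereas
\[ |A\cap(B+g)\cap Y|\ge|H|-\rho_A-\rho_B>t>k. \]
This contradicts the choice of $k$.

\subsection*{Step 4} We are left with $k\ge t$. By minimality, $(U,I,C)$ has a minimum cover $K$ with $|K|<t$. Put $D=\delta-|K|$, so that $t(D-t)>\theta$ by~\eqref{eq:cover}. In this trio the vertices of $U$ and $C$ have degree less than $t$, while those of $K$ have degree at least $D>t$. Hence $K\subset I$. Apply Lemma~\ref{lem:kneser}(a) to $(U,I\setminus K,C)$, obtaining $U^*,I^*,C^*$ and $H$ with $\rho_U+\rho_C\le|H|-D$.

Call an unordered pair $\{Y,Z\}$ of $H$-cosets, possibly equal, \emph{active} if $\{Y,Z\}=\{a+H,b+H\}$ for a triangle $(a,b,c)$ of $(A,B,C)$. Then $Y,Z\subset U^*$ and $-(Y+Z)\subset C^*$, so $Y$ and $Z$ miss $I^*$. Put $\kappa=|I\cap(Y\cup Z)|=|K\cap(Y\cup Z)|$. We claim that an active pair accounts for at least
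\begin{equation}\label{eq:active}
t(D-t)-\theta+t\kappa
\end{equation}
triangles. There is at least one active pair, and every element of $K$ lies in a coset of one. Summing~\eqref{eq:active} will therefore give $T\ge t(\delta-t)-\theta$, the final contradiction.

To prove the claim, consider the trio
\[ \mathcal T_1=\big((A\cap Y)\cup(G\setminus(-C^*-Z)),\ B\cap Z,\ C\big), \]
and define $\mathcal T_2$ by exchanging $Y$ and $Z$. The triangles of $\mathcal T_1$ are those of $(A\cap Y,B\cap Z,C)$, and its deficiency is $\delta_1=|A\cap Y|+|B\cap Z|-\rho_C$. Its second set misses $I\setminus K$, so~\eqref{eq:smaller} applies if it has a triangle. The same holds for $\mathcal T_2$.

If $Y=Z$, then $\delta_1\ge D+\kappa$ and the claim follows. If $Y\ne Z$, then
\begin{equation}\label{eq:twolocal}
\delta_1+\delta_2\ge2|H|-\rho_U+\kappa-2\rho_C\ge2D+\rho_U+\kappa.
\end{equation}
When both trios have triangles, we add the two instances of~\eqref{eq:smaller} and use $t(D-t)>\theta$. Suppose finally that $\mathcal T_1$ has a triangle $(a,b,c)$ and $\mathcal T_2$ has none. It suffices to show that $\delta_2\le t+\rho_U$, for then $\delta_1\ge D+\kappa$ by~\eqref{eq:twolocal}.

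If $B\cap Y$ were empty, then $A\cap Y=U\cap Y$ and $b$ would have degree at least $|H|-\rho_U-\rho_C>t$. So $B\cap Y\ne\emptyset$, and likewise $A\cap Z\ne\emptyset$. We may assume $\delta_2>0$. Translate $(A\cap Z,B\cap Y,C\cap(c+H))$ into $H$, where it has deficiency at least $\delta_2$. Lemma~\ref{lem:kneser}(a) gives a subgroup $H'\le H$ such that $|C\cap(c+H')|\ge\delta_2$, and such that either $b+H'$ misses $A$ or $a+H'$ misses $B$. In the first case $|B\cap(b+H')|\ge|H'|-\rho_U$, so $a$ has degree at least $\delta_2-\rho_U$. In the second case the same is true of $b$. Hence $\delta_2<t+\rho_U$.
\end{proof}

\section{Proof of Proposition~\ref{prop:explicit}}\label{sec:explicit}

From now on $a=|A|$ and $b=|B|$, and a tilde denotes reduction modulo $\ell$. Every finite $W\subset\Z$ satisfies
\begin{equation}\label{eq:fold}
|W|\ge|\wt W|+|W\cap(W-\ell)|.
\end{equation}
The proof is an induction carried by the progression $R$. We produce $R$ by adapting to popular sums an argument of Bardaji and Grynkiewicz~\cite{BG} and de Roton~\cite{dR}.

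\begin{lemma}\label{lem:gaps}
Let $A,B\subset[0,\ell]$. Suppose that a set $W\supset(A+_tB)\cup B\cup(B+\ell)$ meets every class modulo $\ell$ and has $|W|\le a+2b-2t-2$. Then $A+_tB$ contains an interval of at least $a+b-2t+1$ integers.
\end{lemma}

\begin{proof}
Put $F(x)=|A\cap[0,x]|+|B\cap[0,x]|$. Call $x\in[-1,\ell]$ a left gap if $x\notin A+_tB$, and call $y\in[0,\ell+1]$ a right gap if $y+\ell\notin A+_tB$. By pigeonhole these satisfy $F(x)\le x+t$ and $a+b-F(y-1)\le\ell-y+t$. Thus
\begin{equation}\label{eq:gaps}
a+b+F(x)-F(y-1)\le\ell+x-y+2t.
\end{equation}
Suppose that $y\le x$ for some such pair, and take $x-y$ minimal. No gap of either kind lies strictly between $y$ and $x$, so $W\cap(W-\ell)$ contains both $B$ and $[y+1,x-1]$. By~\eqref{eq:fold} and~\eqref{eq:gaps},
\[ |W|\ge\ell+b+(x-y-1)-(F(x)-F(y-1))\ge a+2b-2t-1, \]
which is false. So the largest left gap $x$ is less than the smallest right gap $y$, and $[x+1,\ell+y-1]\subset A+_tB$. Inserting $F(y-1)-F(x)\le2(y-1-x)$ into~\eqref{eq:gaps} gives $\ell+y-x-1\ge a+b-2t+1$.
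\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:explicit}]
We induct on $a+b$. Take weights with respect to $S=A+_tB$, and note that $a,b>5t$ by~\eqref{eq:pollard}. Steps 1 and 2 establish the following statement.
\begin{itemize}
\item[$(\dagger)$] After translating $A$ and $B$, there is $d\ge1$ such that each has at most $t$ elements outside $d\Z$, and $S\cap d\Z$ contains a progression $R_0$ of difference $d$ with $|R_0|\ge a+b-4t+2$.
\end{itemize}

\subsection*{Step 1} Suppose that some element has weight at least $2t$. Deleting it lowers $\nu$ by at least $2$, so the hypothesis is preserved. The induction hypothesis now gives $(\dagger)$.

\subsection*{Step 2} Suppose that all weights are at most $2t-1$. As in~\cite{LS,SX}, we normalize so that $\min A=\min B=0$, $\gcd(A\cup B)=1$ and $\ell=\max A\ge\max B$. The set $E=S\cap(S-\ell)$ contains all but at most $4t-2$ elements of $B$. For each class $\xi$ modulo $\ell$,
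\begin{equation}\label{eq:class}
\sum_{x\in\xi}\min(r_{A+B}(x),t)\ge\min(r_{\wt A+\wt B}(\xi),t)+t|E\cap\xi|.
\end{equation}
This follows from subadditivity if $E\cap\xi$ is empty, and from $|S\cap\xi|>|E\cap\xi|$ otherwise. Summing over $\xi$ gives
\begin{equation}\label{eq:nutilde}
\wt\nu:=\nu_t(\wt A,\wt B)\le\nu-b+4t-2<a+b-2-2t\le|\wt A|+|\wt B|-2t.
\end{equation}
Apply Theorem~\ref{thm:gry}, and lift the resulting sets injectively to $A'\subset A$ and $B'\subset B$. Then $|A'|\ge a-t$ and $|B'|\ge b-t$. With $h=|H|$ we have $\wt\nu+h-\rho\ge a+b-2$, so $h-\rho>2t$. Suppose that $A'$ and $B'$ meet $p$ and $q$ classes modulo $\ell/h$ respectively. In each of these classes the set has at least $h-\rho$ elements. We exclude three cases.

If $p\ge2$, then $A'+B'$ meets at least $q+1$ classes by Kneser's theorem. One of them misses $B'$, and so contains at most $t$ elements of $B$. Use~\eqref{eq:pollard} in this class and~\eqref{eq:class} outside it to get
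\[ \nu\ge(2h-\rho-t)+(\wt\nu-h)+(b-5t+2)\ge a+2b-6t. \]

If $p=1$ and $q\ge2$, apply~\eqref{eq:pollard} to $A'$ and each class of $B'$. This gives $\nu\ge2(|A'|-t)+|B'|\ge2a+b-5t$.

If $p=q=1$ and $h<\ell$, then by the gcd condition some element of $A$ lies outside the class of $A'$, or some element of $B$ lies outside that of $B'$. It yields at least $\min(a,b)-3t$ elements of $S$ outside the class of $A'+B'$. Hence $\nu\ge(a+b-3t)+\min(a,b)-3t$.

Each case contradicts the hypothesis, so $h=\ell$ and $\wt\nu=\ell$. By~\eqref{eq:nutilde} and pigeonhole, every residue has more than $2t$ representations in $\wt A+\wt B$. A nonzero residue has two lifts in $[0,2\ell]$, and $0$ and $2\ell$ have at most one representation each. Thus $S$ meets every class modulo $\ell$. The set $W=S\cup B\cup(B+\ell)$ has size at most $\nu+4t-2$, so Lemma~\ref{lem:gaps} applies and gives $(\dagger)$.

\subsection*{Step 3} Assume $(\dagger)$. Let $x_1<\dots<x_{a-s}$ be the elements of $A\cap d\Z$, where $s\le t$. Consider the $s$ singletons in $A\setminus d\Z$ and the $t-s$ pairs $\{x_i,x_{a-t+i}\}$ with $1\le i\le t-s$. These $t$ sets $X$ are disjoint, so
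\[ \sum_X|S\cup(X+B)|\le t|S|+m_S(A,B)=t\nu. \]
Choose $X$ for which $W=S\cup(X+B)$ has size at most $\nu$. A singleton would give $|W|\ge|R_0|+b-t>\nu$. So $X$ is a pair, say of difference $d\ell_A$, and~\eqref{eq:fold} gives
\[ \nu\ge\min(\ell_A,|R_0|)+b. \]
Since $|R_0|+b>\nu$, we get $\ell_A\le\nu-b<|R_0|$. The progression $P$ of difference $d$ joining the two elements of $X$ has $\ell_A+1$ terms and contains exactly $a-t+1$ elements of $A$. Define $\ell_B$ and $Q$ in the same way.

By symmetry assume $\ell=\ell_A\ge\ell_B$. After translation and division by $d$, Lemma~\ref{lem:gaps} applies to $A\cap P$, $B\cap Q$ and $W\cap d\Z$. Indeed, the image of $R_0$ meets every class modulo $\ell$, and $|W|\le\nu\le a+2b-5t+1$. The lemma gives the required $R$, with at least $(a-t+1)+(b-t+1)-2t+1$ terms.
\end{proof}

\section{Proof of Proposition~\ref{prop:sharp}}\label{sec:sharp}

Here we do not reduce modulo the diameter. We look instead for a modulus under which $A$ and $B$ together lose about $t$ elements. The constant $\frac52$ comes from this choice.

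All implied constants are absolute, and $n$ is large in terms of $\gamma$. We may assume that $t/n$ is less than a small absolute constant, since otherwise the conclusion is trivial for large $C_1$. As $\nu_{2t}\le\nu_t$, Proposition~\ref{prop:explicit} with parameter $2t$ finishes the proof unless $\nu_{2t}(A,B)\ge3n-12t$, which we now assume. In particular $t\ge\gamma n/10$, and it is enough to find progressions of equal difference with at most $2n+O(t)$ terms which omit $O(t)$ elements of $A$ and $B$. We suppose that there are none, for a sufficiently large implied constant, and seek a contradiction.

Let $S=A+_tB$ and $m=m_S(A,B)$. By~\eqref{eq:dual}, $m\le2t(\nu_t-\nu_{2t})\le19t^2$. Keeping $S$ fixed, delete elements of weight at least $2t$ from $A$ and $B$, one at a time, for as long as possible. At most $10t$ elements are deleted. We keep the notation $A,B,a,b,m$ for what remains, and put $k=\min(a,b)$. Each deletion lowers $a+b+k$ by at most $2$, so
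\begin{equation}\label{eq:hyp}
t|S|+m\le t\big(a+b+k-\tfrac52t-\gamma n\big).
\end{equation}
Replace $S$ by $S\cap(A+B)$. After translating and dividing by a common factor, we may also assume that for every $d\ge2$ one of $A,B$ meets two classes modulo $d$.

All weights are now less than $2t$. For nonempty $X\subset A$ and $Y\subset B$, the sums in $(\min X+Y)\cup(X+\max Y)$ therefore show that
\begin{equation}\label{eq:chain}
|S\cap(X+Y)|\ge|X|+|Y|-4t.
\end{equation}
Moreover, given $(x,y)\in A\times B$, at least $n^2/2$ pairs $(x',y')\in A\times B$ place all three brackets of $x+y=(x+y')-(x'+y')+(x'+y)$ in $S$. Hence $|A+B|\le2|S|^3/n^2$, and with Pl\"unnecke's inequality~\cite[Section 6.5]{TV} we get
\begin{equation}\label{eq:doubling}
|A+B|=O(n),\qquad|A+A|=O(n).
\end{equation}

\begin{lemma}\label{lem:oneclass}
There is no $d\ge2$ such that each of $A,B$ has $n-O(t)$ elements in a single class modulo $d$.
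\end{lemma}

\begin{proof}
Let $A_0,B_0$ be the parts in these classes. Some element of $A\setminus A_0$ or $B\setminus B_0$ exists, and it yields $n-O(t)$ elements of $S$ outside $A_0+B_0$. Thus $\nu_t(A_0,B_0)\le2n+O(t)$ by~\eqref{eq:dual}. Proposition~\ref{prop:explicit} now gives progressions of the kind we have excluded.
\end{proof}

\begin{lemma}\label{lem:critical}
Let $\ell>2n$, and let $A'\subset A$ and $B'\subset B$ have size $n-O(t)$ and reduce injectively modulo $\ell$. Then $|\wt{A'}+\wt{B'}|>|A'|+|B'|-t$.
\end{lemma}

\begin{proof}
Suppose not. Let the stabilizer of $\wt{A'}+\wt{B'}$ have order $h$, so that $d=\ell/h\ge2$. Let $\ol A,\ol B$ be the images of $A',B'$ modulo $d$. By symmetry we may assume that $p=|\ol A|\ge q=|\ol B|$. Say that a class of $A'$ or $B'$ with $h-j$ elements has $j$ holes. Let $\rho_A,\rho_B$ be the total numbers of holes, and $\rho=\rho_A+\rho_B$. By Kneser's theorem, $\ol A+\ol B$ has $p+q-1$ elements and trivial stabilizer, and $h-\rho\ge t$. Write $S_x$ for the part of $S$ in the class $x$.

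\subsection*{Case 1: $p\ge3$} For $x\in\ol A+\ol B$, let $\rho(x)$ be the least number of holes in a pair of classes with sum $x$. Put $M=\sum_x(2h-\rho(x))$. Applying~\eqref{eq:dual} and~\eqref{eq:pollard} to these pairs, with parameter $\lfloor t/4\rfloor$, gives
\begin{equation}\label{eq:Mupper}
M\le3n+pt/2+O(t).
\end{equation}
Let $\mu$ be the largest number of holes in a class of $A'$. The fullest class $y$ of $A'$ has at most $(\rho_A-\mu)/(p-1)$ holes, so the sum of $\rho(x)$ over $y+\ol B$ is at most $\frac32(\rho_A-\mu)+\rho_B$. Each of the other $p-1$ classes has $\rho(x)\le\mu+\rho_B$. As $|A'|=ph-\rho_A$ and $|B'|=qh-\rho_B$, we obtain
\begin{equation}\label{eq:Mlower}
M\ge|A'|+2|B'|+(p-2)(h-\rho)+(p-\tfrac52)(\rho_A-\mu).
\end{equation}
Comparison with~\eqref{eq:Mupper} shows first that $p=O(1)$, so that $h\gg n$. It then shows that $h-\rho$ and $\rho_A-\mu$ are $O(t)$, and that $\rho(x)\ge\rho-O(t)$ for each of those $p-1\ge2$ classes.

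Two different pairs of classes thus each carry all but $O(t)$ of the holes. They must share a class, which has $O(t)$ elements, and all the other classes have $h-O(t)$ elements. Since $|A'|=|B'|+O(t)$ and $p\ge q$, the small class belongs to $A'$, and $p=q+1$ and $qh=n+O(t)$. Let $\ol A_0$ consist of the other $q$ classes of $A'$. Then
\[ M=h(2q+|\ol A_0+\ol B|)+O(t), \]
so~\eqref{eq:Mupper} forces $|\ol A_0+\ol B|=q$. Hence $\ol A_0$ and $\ol B$ are cosets of a subgroup of order $q<d$. This contradicts Lemma~\ref{lem:oneclass} for the modulus $d/q$.

\subsection*{Case 2: $p\le2$} By Lemma~\ref{lem:oneclass}, $p=2$. Translate so that $\ol A=\{0,y\}$, with at least half of $A'$ in the class $0$. Since $\ol A+\ol B$ has $q+1$ elements and trivial stabilizer, $2y\ne0$. After translating $B$, either $\ol B=\{0\}$, or $\ol B=\{0,y\}$ and $3y\ne0$. We first show that all of $A\cup B$ lies in the classes $0$ and $y$.

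Let $z$ be a class met by $A\cup B$. If $q=1$, then $|S_0|+|S_y|\ge3n-O(t)$ by~\eqref{eq:chain}, while $|S_z|\ge n/2-O(t)$. So $z\in\{0,y\}$.

If $q=2$, let $a_i',b_i'$ count the elements of $A',B'$ in the class $iy$. By~\eqref{eq:chain},
\[ |S_0|\ge a_0'+b_0'-4t,\qquad|S_y|\ge n+|a_0'-b_0'|-O(t),\qquad|S_{2y}|\ge a_1'+b_1'-4t. \]
As $|S|\le3n$, it follows that $b_i'=a_i'+O(t)$, that $|S_{2y}|\le2a_1'+O(t)$, and that $S$ has $O(t)$ elements outside these three classes. Now $|S_z|\ge n/2-O(t)$ and $|S_{z+y}|\ge a_1'-O(t)$. The first bound gives $z\in\{0,y,2y\}$. If $z=2y$, the second gives $a_1'=O(t)$ and then $|S_{2y}|=O(t)$, contradicting the first.

Now let $a_i,b_i$ count the elements of $A,B$ in the class $iy$, so that $a_0,a_1,b_0\ge t$. Put $v=\min(t,b_1)$ and $u=\lfloor v/2\rfloor$. Apply~\eqref{eq:pollard} in the classes $0$ and $2y$, and twice in the class $y$, where $\min(r+r',t)\ge\min(r,u)+\min(r',t-u)$. This gives
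\begin{align*}
t\nu_t(A,B)&\ge t(a_0+b_0-t)+v(a_1+b_1-v)+u(a_0+b_1-u)+(t-u)(a_1+b_0-t+u)\\
&=(t+\tfrac v2)a+(2t-\tfrac v2)b-2t^2-tv+\tfrac12v^2+O(n)\\
&\ge t(a+b+k-\tfrac52t)-O(n).
\end{align*}
In the second line we used $(t-v)b_1=(t-v)v$. This contradicts~\eqref{eq:dual} and~\eqref{eq:hyp}.
\end{proof}

Let $L$ be the least integer such that each of $A,B$ has all but at most $1000t$ elements in some interval $[x,x+L]$. By assumption $L>2n$. For $\ell\ge L$ put
\[ \omega=\omega(\ell)=(a-|\wt A|)+(b-|\wt B|),\qquad e=e(\ell)=|S|-|\wt S|. \]
Then $\omega=O(t)$. Let $T\le m$ be the number of pairs in $\wt A\times\wt B$ with sum outside $\wt S$.

\begin{lemma}\label{lem:modpollard}
For every $\ell\ge L$ we have $T\ge t(|\wt A|+|\wt B|-|\wt S|-t)-n^{3/2}$.
\end{lemma}

\begin{proof}
Suppose not, and apply Proposition~\ref{prop:trio} to $(\wt A,\wt B,G\setminus(-\wt S))$ in $G=\Z/\ell\Z$. Under alternative (i), deleting a minimum cover would contradict Lemma~\ref{lem:critical}. Alternative (ii) is impossible for $\theta=9t^2/4$, so $T\ge t(\delta-t)-9t^2/4$, and hence $\delta=O(t)$.

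Now take $\theta=n^{3/2}$, and let $\wt A$ and $\wt B$ in turn play the role of the third set. We obtain subgroups $H_A,H_B$ of order greater than $2n^{3/4}$ such that $\wt A$ and $\wt B$ are within $O(t)$ elements of unions of their respective cosets. In particular, $\wt A$ fills at least half of some $H_A$-coset, and $\wt B$ at least half of some $H_B$-coset. With $H=H_A\cap H_B$ and $h=|H|$, this gives $|A+B|\ge|H_A||H_B|/(4h)$. Hence $h\gg\sqrt n$ by~\eqref{eq:doubling}.

Both $\wt A$ and $\wt B$ are within $O(t)$ elements of unions of $H$-cosets. Let $X\subset\wt A$ and $Y\subset\wt B$ be their parts in the cosets where they have at least $0.9h$ elements, so that $|X|,|Y|=n-O(t)$. View the cosets as classes modulo $\ell/h$, and let $\Sigma\subset G$ be the union of those containing at least $1.6h$ integers of $S$. Then $|\Sigma|\le15n/8$.

Consider a coset meeting $X$ and a coset meeting $Y$ whose sum lies outside $\Sigma$. By~\eqref{eq:dual} and~\eqref{eq:pollard} with parameter $\lfloor h/10\rfloor$, they contribute at least $h^2/200$ to $m$. So the trio $(X,Y,G\setminus(-\Sigma))$ has $O(t^2)$ triangles, while its deficiency is at least $n/8-O(t)$. Proposition~\ref{prop:trio} with $\theta=9t^2/4$ gives alternative (i) for this trio. Deleting a minimum cover again contradicts Lemma~\ref{lem:critical}.
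\end{proof}

Together with~\eqref{eq:hyp}, the lemma gives
\begin{equation}\label{eq:key}
t\big(e-k-\omega+\tfrac32t+\gamma n\big)+(m-T)\le n^{3/2}\qquad(\ell\ge L).
\end{equation}
To control $\omega$ we use the function
\[ \phi(\ell)=|A\cap(A+\ell)|+|B\cap(B+\ell)|=(1_A*1_{-A}+1_B*1_{-B})(\ell). \]

\begin{lemma}\label{lem:overlap}
If $\ell\ge L$ and $\phi(\ell)>0$, then $\omega(\ell)=\phi(\ell)$, and neither $A$ nor $B$ has three elements in one class modulo $\ell$. Moreover, $\phi(\ell)\ge t$ for at least $t$ values $\ell\ge L$.
\end{lemma}

\begin{proof}
Two elements of $A$, or of $B$, at distance $j\ell$ give $n-O(t)$ classes modulo $\ell$ which contain two elements of $S$ at distance $j\ell$. If this happened both for $j=1$ and for some $j\ge2$, then $e\ge2n-O(t)$, because a class of both kinds contains at least three elements of $S$. But $e\le n+O(t)$ by~\eqref{eq:key}. This proves the first assertion.

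By the minimality of $L$, in one of the two sets each of the $500t$ smallest elements is at distance at least $L$ from each of the $500t$ largest. At most $190t$ elements of that set have weight above $t/10$. So at least $t$ values $\ell\ge L$ are differences of two of its elements of weight at most $t/10$. For these, \eqref{eq:fold} gives $e\ge k-t/5$, and then~\eqref{eq:key} gives $\phi(\ell)=\omega(\ell)\ge t$.
\end{proof}

We next show that $\phi$ cannot jump over the value $t$. The argument is in the spirit of the continuity arguments of Green and Sanders~\cite{GS}. It uses the following result of Croot and Sisask~\cite[Proposition 1.3]{CS}. If $X,Y,W\subset\Z$ are finite, $|X+W|\le K|X|$ and $0<\beta<1$, then some $W'\subset W$ with $|W'|\ge(2K)^{-9/\beta^2}|W|$ satisfies
\[ \|1_X*1_Y(\cdot+s)-1_X*1_Y\|_2^2\le\beta^2|X|^2|Y|\qquad(s\in W'-W'). \]

\begin{lemma}\label{lem:ivt}
Let $0<\eta<\gamma/100$, and let $n$ be large in terms of $\eta$. Then $|\phi(\ell)-t|\le5\eta n$ for some $\ell\ge L$.
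\end{lemma}

\begin{proof}
Put $F=|\widehat{1_A}|^2+|\widehat{1_B}|^2$, so that $\phi(x)=\int_0^1F(\xi)\exp(2\pi ix\xi)\,d\xi$ and $\int F\le2n$. For $\lambda>0$ let $\phi_\lambda$ be the same integral over $\{F\ge\lambda n^2\}$. This function is real and tends to $0$ at infinity. By Cauchy--Schwarz and Parseval,
\[ \|\phi_\lambda(\cdot+s)-\phi_\lambda\|_\infty^2\le\frac2{\lambda n}\|\phi(\cdot+s)-\phi\|_2^2,\qquad\|\phi-\phi_\lambda\|_2^2\le2\lambda n^3. \]
Using~\eqref{eq:doubling}, apply the result of Croot and Sisask to $(A,-A,A)$, and then to $(B,-B,W')$ with the set $W'$ so obtained. This gives $c(\lambda)\in(0,\eta)$, depending only on $\lambda$ and $\eta$, and a set $E_\lambda$ of at least $c(\lambda)n$ positive integers with
\[ \|\phi_\lambda(\cdot+s)-\phi_\lambda\|_\infty\le\eta n\qquad(s\in E_\lambda). \]

Let $\lambda_0=1$ and $\lambda_{j+1}=\frac14\min(\lambda_j,\eta^2c(\lambda_j))$. For some $j\le2/\eta$, the integral of $F$ over $\{\lambda_{j+1}n^2\le F<\lambda_jn^2\}$ is at most $\eta n$. Write $\lambda=\lambda_j$. Then $\|\phi_{\lambda_{j+1}}-\phi_\lambda\|_\infty\le\eta n$, and so $|\phi-\phi_\lambda|\le2\eta n$ outside an exceptional set of at most $c(\lambda)n/2$ integers.

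By Lemma~\ref{lem:overlap}, some $\ell_0\ge L$ has $\phi_\lambda(\ell_0)\ge t-2\eta n$. Fix $s\in E_\lambda$, and let $\ell_1$ be the first of $\ell_0,\ell_0+s,\ell_0+2s,\dots$ at which $\phi_\lambda\le t$. Then $|\phi_\lambda(\ell_1)-t|\le2\eta n$. Any nonexceptional $\ell\in\ell_1+E_\lambda$ has the required property.
\end{proof}

\begin{proof}[Completion of the proof of Proposition~\ref{prop:sharp}]
Let $\eta$ be a small absolute multiple of $\gamma^2$, and take $\ell$ from Lemma~\ref{lem:ivt}. Then $\phi(\ell)>0$, so Lemma~\ref{lem:overlap} applies and $|\omega-t|\le5\eta n$. Let $\alpha$ and $\beta$ count the classes modulo $\ell$ containing two elements of $A$ and of $B$ respectively, so that $\alpha+\beta=\omega$.

For $(x,y)\in\wt A\times\wt B$, let $j(x,y)\in\{0,1,2\}$ count how many of these two classes are doubly occupied. The elements in them have at least $1+j(x,y)$ distinct sums. The pair therefore contributes at least $1+j(x,y)$ to $m$ if the class $x+y$ misses $S$, and at least $j(x,y)$ if that class contains one element of $S$. At most $e$ classes contain two or more elements of $S$. Hence
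\[ m-T\ge\alpha(b-\beta-e)+\beta(a-\alpha-e)\ge\omega(k-e)-\tfrac12\omega^2. \]
Substituting this into~\eqref{eq:key} gives
\[ (\omega-t)(k-e)+\big(\tfrac32t^2-t\omega-\tfrac12\omega^2\big)+\gamma nt\le n^{3/2}. \]
The first two terms vanish at $\omega=t$, and both are $O(\eta n^2)$. The third is at least $\gamma^2n^2/10$. This is a contradiction for large $n$.
\end{proof}

\section{Consequences under other hypotheses}\label{sec:other}

For sets of equal size, Proposition~\ref{prop:explicit} contains the following statement.

\begin{corollary}
Let $A,B\subset\Z$ have size $n$, let $0\le\delta<1$, and let $t$ be an integer with $1\le t<(1-\delta)n/6$. If
\[ \sum_x\min(1_A*1_B(x),t)\le(2+\delta)nt, \]
then there are arithmetic progressions $P,Q$ of equal difference, each with at most $(1+\delta)n+1$ terms, such that $|A\setminus P|,|B\setminus Q|\le t-1$.
\end{corollary}

Mazur~\cite{Mazur} treated the case $A=B$ with $\delta<\frac14$. Shao and Xu~\cite[Corollary 5.1]{SX} reached $\delta<\frac{\sqrt5-1}2$, with an error $10\sqrt{tn}$ in the length and $2\sqrt{tn}$ exceptional elements.

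The freedom to choose $t$ also makes the exceptional sets in Theorem~\ref{thm:explicit} linear in $\ee$, in exchange for longer progressions.

\begin{corollary}
Let $\ee,\kappa>0$, let $A,B\subset\Z$ have size $n$, and let $\Gamma\subset A\times B$ omit at most $\ee n^2$ pairs. If $|A+_\Gamma B|\le(3-\kappa-6\ee/\kappa)n-6$, then there are arithmetic progressions $P,Q$ of equal difference, each with at most $|A+_\Gamma B|-(1-\kappa)n+1$ terms, such that $|A\setminus P|,|B\setminus Q|<\ee n/\kappa$.
\end{corollary}

\begin{proof}
Take $t=\lceil\ee n/\kappa\rceil$. By~\eqref{eq:dual}, $\nu_t(A,B)\le|A+_\Gamma B|+\kappa n<3n-6t$. In particular $t\le n$, and Proposition~\ref{prop:explicit} applies.
\end{proof}

\end{document}
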